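\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Dimension of the trapped set for planar open billiards with eclipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any finite family of disjoint planar obstacles with $C^3$ boundaries of positive curvature, we prove that the trapped set of the billiard map has Hausdorff and box dimension $2\delta$, where $\delta\in[0,1)$ is given by Bowen's equation. The forward trapped set has dimension $1+\delta$. We do not assume Ikawa's no-eclipse condition, so trapped trajectories may graze the obstacles. We show that $\delta$ depends continuously on the obstacles and is locally H\"older wherever it is positive. An example with three discs shows that H\"older continuity can fail where $\delta=0$.
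\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

\subsection{Set-up}

A \emph{configuration} is a family $\cO=(O_1,\dots,O_N)$ of $N\ge2$ pairwise disjoint compact convex sets in $\bR^2$, each bounded by a $C^3$ curve of positive curvature. The distance between two configurations is the largest $C^3$ distance between the support functions of corresponding obstacles. A point moves at unit speed outside the obstacles and is reflected specularly.

Let $M$ be the set of outgoing or tangent unit vectors based on $\cup_i\partial O_i$. The billiard map $T$ sends a point of $M$ to its next collision, if there is one. The \emph{trapped set} $K\subset M$ consists of the points whose full trajectory is bounded. The \emph{forward trapped set} $K^+\subset M$ consists of those whose forward trajectory is bounded.

The rigorous theory of these sets has been developed under the \emph{no-eclipse condition} of Ikawa \cite{Ik}:
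\begin{equation}\label{eclipse}
O_k\cap\operatorname{conv}(O_i\cup O_j)=\emptyset\quad\text{for all distinct } i,j,k .
\end{equation}
Then no trapped trajectory has a tangency, and $K$ is a horseshoe, coded by all sequences of obstacles with no immediate repetition \cite{Mo,LM}. Its dimension is given by the formula of McCluskey and Manning \cite{MM}. Kenny \cite{Ke} estimated this dimension, and Wright \cite{Wr} proved that it is differentiable under smooth deformations of the obstacles.

Condition \eqref{eclipse} fails in basic models of chaotic scattering. For the three-disc system of \cite{GR}, it fails once the distance between the centres is at most $4/\sqrt3$ times the radius. It also fails whenever some line meets three obstacles, as in a finite piece of a Lorentz gas. The set $K$ may then contain grazing points, at which $T$ is discontinuous and has unbounded derivative. Trapped trajectories are created and destroyed as the obstacles move, and no finite Markov coding is available in general. Hansen \cite{Ha} studied this ``pruning'' numerically. A different regime, that of Sinai billiards with small holes, is treated in \cite{DWY}, and \cite{De} is a survey of open billiards.

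To our knowledge, it was not known for a general configuration whether the Hausdorff and box dimensions of $K$ agree, whether they are given by the pressure, or whether they vary continuously. We answer these three questions.

\subsection{The Pressure. Theorems \ref{thm:dim}--\ref{thm:approx}. Corollary \ref{cor:flow}}

An \emph{orbit} $\omega=(x_k)_{k\in\bZ}\in M^{\bZ}$ is the sequence of collisions of a bounded trajectory, where each tangency may be either recorded as a collision or ignored. With this convention the set $\Omega$ of orbits is compact. Moreover, a limit of orbits of converging configurations is an orbit of the limit configuration.

Write $i_k$ for the label of the obstacle at $x_k$, $q_k$ for the collision point, $R_k$ for the radius of curvature there, and $\tau_k=|q_{k+1}-q_k|$. The sequence $(i_k)$ is the \emph{itinerary}. Let $\alpha_k=\varphi_k+\pi/2\in[0,\pi]$, where $\varphi_k$ is the angle from the outward normal to the outgoing velocity. Put
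\begin{equation}\label{mirror}
a_k=\tfrac12R_k\sin\alpha_k,\qquad
f_k=\frac{a_k}{a_k+\tau_{k-1}+b_{k-1}},\qquad b_k=a_k(1-f_k).
\end{equation}
This is the mirror equation. It has a unique nonnegative solution $(b_k)$ (see \S\ref{sec:weights}). The number $b_k$ is the radius of the unstable wave front leaving $q_k$, and $1/f_k$ is the factor by which the collision widens its angular aperture. Set $W(m,n)=\prod_{m<k\le n}f_k$, and for $t>0$ define
\begin{equation}\label{pressure}
Z_n(t)=\sum_{w}\ \sup_{\omega\,:\,(i_1,\dots,i_n)=w}W(0,n)^t,\qquad
P(t)=\lim_{n\to\infty}\tfrac1n\log Z_n(t).
\end{equation}
Under \eqref{eclipse}, $P(t)$ is the usual pressure of $-t\log J^uT$, where $J^uT$ is the unstable Jacobian. In general $P$ is continuous and strictly decreasing, and we set
\[
\delta=\delta(\cO)=\inf\{t>0:P(t)<0\}.
\]
If $\delta>0$, it is the unique solution of Bowen's equation $P(\delta)=0$.

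\begin{theorem}[Bowen's Formula]\label{thm:dim}
For every configuration we have $\delta<1$, the box dimensions of $K$ and $K^+$ exist, and
\[
\dim_HK=\dim_BK=2\delta,\qquad \dim_HK^+=\dim_BK^+=1+\delta .
\]
\end{theorem}

\begin{theorem}[Dependence on the Obstacles]\label{thm:cont}
The function $\cO\mapsto\delta(\cO)$ is continuous. It is locally H\"older continuous on the open set $\{\delta>0\}$.
\end{theorem}

The restriction to $\{\delta>0\}$ cannot be removed, by Proposition~\ref{prop:example}.

Both theorems rest on the fact that trajectories which come close to a tangency carry little dimension. The \emph{margin} of an orbit at time $k$ is
\begin{equation}\label{margin}
m_k=\min\Big\{\alpha_k,\ \pi-\alpha_k,\ \dist\big([q_k,q_{k+1}],\ \cup_{i\ne i_k,i_{k+1}}O_i\big)\Big\}.
\end{equation}
Let $\Omega_\eta$ be the set of orbits with $m_k\ge\eta$ for all $k$, and let $K_\eta=x_0(\Omega_\eta)$. For $\eta>0$, the set $K_\eta$ is compact and invariant, and $T$ is a $C^2$ diffeomorphism near it.

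\begin{theorem}[Approximation Away from Tangencies]\label{thm:approx}
If $\delta(\cO^0)>0$, there exist $C,\gamma,\eta_0>0$ such that every $\cO$ close enough to $\cO^0$ satisfies
\[
\dim_HK_\eta\ge2\delta(\cO)-C\eta^\gamma,\qquad\forall\,\eta\in(0,\eta_0).
\]
\end{theorem}

\begin{cor}[The Flow]\label{cor:flow}
The trapped set of the billiard flow has Hausdorff and box dimension $1+2\delta$. In particular, this dimension is less than $2$ if and only if $P(1/2)<0$.
\end{cor}

The argument has three stages.
\begin{itemize}
\item In Section~\ref{sec:angles} we describe an orbit by the directions of its flights. Its equations are then smooth and uniformly diagonally dominant, even at a tangency. This gives a shadowing lemma whose constants do not depend on the margins.
\item In Section~\ref{sec:growth} we prove that stretches of orbit dominated by near tangencies have exponentially small total weight at $t=\delta$. Every itinerary splits into boundedly many such stretches and boundedly many loops, and loops can be concatenated freely. Comparing generating series then shows that margins below $\eta$ contribute only $O(\eta^\gamma)$ to the pressure.
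\item In Sections~\ref{sec:dim} and \ref{sec:cont} we deduce the theorems.
\end{itemize}

Several tools have earlier sources. Flight directions and support functions were used as coordinates for convex billiards by Bialy and Mironov \cite{BM}. Lemma~\ref{lem:onestep} is a form of Chernov's one-step expansion \cite[Lemma 5.56]{CM}. Baladi and Demers \cite{BD} extended that estimate to all exponents $t>0$ for periodic tables, and combined it with supermultiplicativity to control sums like \eqref{pressure}. Their supermultiplicativity comes from mixing of the Liouville measure. A trapped set need not even be transitive, and we use instead concatenation of loops, as in Katok's construction of horseshoes \cite{Ka}, together with a last exit decomposition. For expanding circle maps with a hole, analogues of Theorem~\ref{thm:cont} are in \cite{Ur,CT}.

\section{Flight Directions as Coordinates. Shadowing and Distortion}\label{sec:angles}

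Fix a configuration $\cO^0$ and a small bounded neighbourhood $\cU$ of it. On $\cU$, the distances between obstacles are at least some $\tau_{\min}>0$, and the radii of curvature are bounded above and below. Unless stated otherwise, the constants $C,c>0$ are uniform on $\cU$.

\subsection{The Equations $F_k=0$. Choice of $\rho_0$ and $\lambda$}

Let $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=e(\theta+\pi/2)$. Let $p_i(\psi)$ be the point of $\partial O_i$ with outward normal $e(\psi)$. The map $p_i$ is $C^2$, and $p_i'(\psi)$ is $e^\perp(\psi)$ times the radius of curvature.

A collision with normal $e(\psi)$ and angle $\varphi$ has incoming direction $\theta^-=\psi-\varphi-\pi$ and outgoing direction $\theta^+=\psi+\varphi$. We use $(\theta^-,\theta^+)$, modulo a common shift by $2\pi$, as coordinates on each component of $M$. We take the maximum metric, and put distinct components at distance $10$. Along an orbit we choose lifts so that $x_k=(\theta_{k-1},\theta_k)$. Then
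\[
\alpha_k=\tfrac12(\theta_k-\theta_{k-1}),\qquad \psi_k=\tfrac12(\theta_{k-1}+\theta_k+\pi),\qquad q_k=p_{i_k}(\psi_k).
\]
The reflection law $e(\theta_k)-e(\theta_{k-1})=2\sin\alpha_k\,e(\psi_k)$ holds automatically. The remaining equations are
\begin{equation}\label{F}
F_k(\theta_{k-1},\theta_k,\theta_{k+1}):=(q_{k+1}-q_k)\cdot e^\perp(\theta_k)=0 .
\end{equation}
For fixed labels $i_k,i_{k+1}$, these formulas define $F_k$ as a $C^2$ function on all of $\bR^3$. They also define the margin \eqref{margin} as a Lipschitz function of the triple and of the configuration.

Call a triple, with its two labels, \emph{exact} if it comes from an actual flight between two obstacles. We have $\cos(\psi_k-\theta_k)=\sin\alpha_k$ and $\cos(\psi_{k+1}-\theta_k)=-\sin\alpha_{k+1}$. Hence, at an exact triple,
\begin{equation}\label{grad}
-\nabla F_k=(a_k,\ D_k,\ a_{k+1}),\qquad D_k:=\tau_k+a_k+a_{k+1}.
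\end{equation}
We can therefore fix $\rho_0>0$ and $\lambda<1$ with the following property. If a triple and a configuration are within $\rho_0$ of an exact triple and its configuration, then $-\nabla F_k=(A,D,B)$ satisfies
\begin{equation}\label{dominant}
D-|A|-|B|\ge\tau_{\min}/2,\qquad |A|+|B|\le\lambda^2D .
\end{equation}
Enlarging $\lambda$, we also have $a_k/(a_k+\tau_{\min})\le\lambda$, so that
\begin{equation}\label{fbound}
c\sin\alpha_k\le f_k\le\min\{\lambda,\ C\sin\alpha_k\}.
\end{equation}

Consider two orbit segments with the same labels such that $y_k:=|\theta_k-\theta_k'|\le\rho_0$ for $m\le k\le n$. By \eqref{dominant} and the mean value theorem, $y_k\le\lambda\max\{y_{k-1},y_{k+1}\}$ for $m<k<n$. Iterating gives the maximum principle
\begin{equation}\label{maxp}
y_k\le\max\{\lambda^{k-m}y_m,\ \lambda^{n-k}y_n\}.
\end{equation}

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $I$ be $\bZ$ or a half-line. Let labels and angles $\tilde\theta_k$ be given such that, for each $k\in I$, the triple centred at $k$ is within $\ve_k$ of an exact triple of $\cO\in\cU$. Let $\cO'$ be at distance $\ve$ from $\cO$. If $\ve+\sup_k\ve_k$ is small enough, then the equations \eqref{F} for $\cO'$, with $k\in I$, have a solution $\theta$ which equals $\tilde\theta$ outside $I$ and satisfies
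\[
|\theta_k-\tilde\theta_k|\le C\Big(\ve+\sup_{j\in I}\lambda^{|j-k|}\ve_j\Big).
\]
For a half-line, the solution is a $C^1$ function of the prescribed boundary angle, with bounded derivative. If all its margins are positive, it describes a billiard trajectory without tangencies.
\end{lemma}

\begin{proof}
Fix $s>0$ so small that $sD\le1$ in \eqref{dominant}. Consider the map which replaces $\theta_k$ by $\theta_k+sF_k(\theta)$ for each $k\in I$. On the ball of radius $\rho_0/2$ about $\tilde\theta$ in the supremum norm, it contracts by the factor $1-s\tau_{\min}/2$. Since $|F_k(\tilde\theta)|\le C(\ve+\ve_k)$, it preserves this ball. Its fixed point solves \eqref{F} and is $C^1$ in the parameters.

The numbers $y_k=|\theta_k-\tilde\theta_k|$ vanish outside $I$, and on $I$ they satisfy $y_k\le\lambda^2\max\{y_{k-1},y_{k+1}\}+C(\ve+\ve_k)$. Thus
\[
y_k\le C\sum_{l\ge0}\lambda^{2l}\Big(\ve+\max_{|j-k|\le l}\ve_j\Big),
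\]
which gives the bound.

By closeness to an exact triple, $q_{k+1}-q_k$ is a positive multiple of $e(\theta_k)$. If the margins are positive, each flight leaves $O_{i_k}$ transversally, arrives transversally at $O_{i_{k+1}}$ from outside, and misses the other obstacles.
\end{proof}

The proof of the next lemma uses a two-point form of the usual monotone quadratic form for dispersing billiards.

\begin{lemma}[Coding]\label{lem:code}
An orbit is determined by its itinerary. For each $\rho>0$ there is $L=L(\rho)$ such that any two orbit segments with the same labels on $[-L,L]$ satisfy $\dist(x_0,x_0')\le\rho$.
\end{lemma}

\begin{proof}
Take two orbits with the same itinerary. Write $v_k=e(\theta_k)$, and let $\Delta$ denote the difference between the two orbits. Set $Q_k^-=\Delta q_k\cdot\Delta v_{k-1}$ and $Q_k^+=\Delta q_k\cdot\Delta v_k$. By convexity,
\[
Q_k^+-Q_k^-=2\sin\alpha_k\,(q_k-q_k')\cdot e(\psi_k)+2\sin\alpha_k'\,(q_k'-q_k)\cdot e(\psi_k')\ge0 .
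\]
Also $Q_{k+1}^--Q_k^+=\frac12(\tau_k+\tau_k')|\Delta v_k|^2$. Since $Q_k^\pm$ is bounded, $\Delta v_k\to0$ as $k\to\pm\infty$, and so $Q_k^\pm\to0$ at both ends. Monotonicity now forces $\Delta v_k=0$ for all $k$.

At a transversal collision the two velocities determine the normal, and hence the collision point. Such collisions exist, so the two trajectories coincide, and so do the recorded collisions. The second claim follows by compactness. Indeed, $\cU$ is precompact in $C^2$, and the argument above applies to $C^2$ configurations.
\end{proof}

\subsection{The Weights $W(m,n)$. First Properties of $P(t)$}\label{sec:weights}

The recursion \eqref{mirror} reads $b_k=\Phi(a_k,\tau_{k-1}+b_{k-1})$, where $\Phi(a,x)=ax/(a+x)$. In the relevant range, $0\le\partial_a\Phi\le1$ and $0\le\partial_x\Phi\le\lambda^2$. So the solution exists, is unique, and depends on the distant past with exponentially small weight. In particular $f_k$ is continuous in the orbit and the configuration.

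More precisely, take two orbits of configurations at distance $\ve$, and put $\Delta_k=\dist(x_k,x_k')$. Then
\begin{equation}\label{distortion}
\Big|\log\frac{f_k}{f_k'}\Big|\le \frac{C(\ve+\Delta_k)}{\min\{\sin\alpha_k,\sin\alpha'_k\}}+C\sum_{l\ge0}\lambda^{2l}\Delta_{k-l}.
\end{equation}

\begin{lemma}[Jacobi Fields]\label{lem:jacobi}
Let $a_k>0$ and $\tau_k\ge\tau_{\min}/2$ be bounded sequences, and define $f_k$, $D_k$, and $W$ from them as above. The equation
\begin{equation}\label{jacobi}
D_kU_k=a_kU_{k-1}+a_{k+1}U_{k+1}
\end{equation}
has a positive solution with $U_{k-1}=f_kU_k$. It has a second positive solution with $C^{-1}W(m,k)\le U_k/U_m\le CW(m,k)$ for $m\le k$.
\end{lemma}

\begin{proof}
The first claim follows from $a_kf_k=a_k-b_k$ and $a_{k+1}/f_{k+1}=a_{k+1}+\tau_k+b_k$.

Reversing time, put $\check b_k=\Phi(a_k,\tau_k+\check b_{k+1})$ and $\check f_k=a_k/(a_k+\tau_k+\check b_{k+1})$. Then $U_k=\check f_kU_{k-1}$ also defines a solution. The numbers $G_k=\tau_k+b_k+\check b_{k+1}$ are bounded above and below. With $x=\tau_{k-1}+b_{k-1}$ and $y=\tau_k+\check b_{k+1}$, we have
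\[
(a_k+y)G_{k-1}=a_kx+xy+a_ky=(a_k+x)G_k .
\]
Hence $\check f_k/f_k=G_{k-1}/G_k$, and the product telescopes.
\end{proof}

For $A\subset\Omega$ and an interval of integers $J=(m,n]$, we define the \emph{weight of $A$ on $J$} by
\[
Z(A,J)=\sum_w\sup\{W(m,n)^t:\ \omega\in A,\ (i_k)_{k\in J}=w\}.
\]
It is subadditive in $A$. For adjacent intervals it satisfies
\begin{equation}\label{submult}
Z(A\cap A',J\cup J')\le Z(A,J)\,Z(A',J').
\end{equation}
Thus the limit in \eqref{pressure} exists, and $Z_n(t)\ge e^{nP(t)}$ for all $n$. We set $Z_0=1$.

The closest pair of obstacles carries an orbit of period two without tangencies, so $P(t)$ is finite. It is convex by H\"older's inequality, and hence continuous. By \eqref{fbound},
\begin{equation}\label{slope}
P(t+s)\le P(t)+s\log\lambda,\qquad\forall\,s\ge0 .
\end{equation}
Let $P_\eta$ be defined like $P$, with $\Omega_\eta$ in place of $\Omega=\Omega_0$. It also satisfies \eqref{slope}.

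Since limits of orbits are orbits, each $Z_n(t)$ is upper semicontinuous in $(\cO,t)$. If $t>\delta(\cO)$, then $Z_n(t)<1$ for some $n$, and this inequality persists under perturbation. Therefore
\begin{equation}\label{usc}
\cO\mapsto\delta(\cO)\ \text{ is upper semicontinuous.}
\end{equation}

\section{Growth Lemmas}\label{sec:growth}

In this section we assume $\delta^0:=\delta(\cO^0)>0$. We take $t\in[t_0,2\delta^0]$, where $t_0=\delta^0/2$, and all constants are uniform in $t$. We put $\sigma=\sqrt\lambda$.

\subsection{One-Step Expansion. Weight of a Small Set}

\begin{lemma}[Weight of a Small Set]\label{lem:onestep}
There exist $d_0,\varsigma>0$ and $\vartheta<1$ such that every $A\subset\Omega$ with $\diam x_0(A)\le d$ satisfies
\[
Z(A,(0,n])\le\big((d/d_0)^\varsigma+\vartheta^n\big)\max_{0\le k\le n}Z_k(t),\qquad\forall\,n\ge0 .
\]
\end{lemma}

\begin{proof}
Let $A_i=\{\omega\in A:i_1=i\}$ and $s_i=\sup_{A_i}\sin\alpha_1$. We discard the sets with $s_i=0$, which have no weight. We first establish two geometric facts for small $d$.

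On $A_i$, the line of the first flight has impact parameter $p_i(\theta_0+\alpha_1+\pi/2)\cdot e^\perp(\theta_0)$. This quantity is a Lipschitz function of $x_0$, and its derivative in $\alpha_1$ is $-R_1\sin\alpha_1$. So any two orbits in $A_i$ satisfy $|\cos\alpha_1-\cos\alpha_1'|\le Cd$. By concavity of the sine, the left side is at least $\frac12|\alpha_1-\alpha_1'|(\sin\alpha_1+\sin\alpha_1')$. Compare each orbit with one that nearly attains $s_i$, and use \eqref{fbound}. This gives $C_1\ge1$ such that
\begin{equation}\label{child}
\diam x_1(A_i)\le C_1d/s_i,\qquad \sup_{A_i}f_1\le g_i:=\min\{\lambda,C_1s_i\}.
\end{equation}

Next, given $s_*>0$, at most one $s_i$ exceeds $s_*$ if $d$ is small enough. Indeed, suppose $\sin\alpha_1>s_*$. Prolong the flight beyond $q_1$ by a small fixed length, less than $\tau_{\min}/2$. It then reaches a depth $c(s_*)$ inside the obstacle, so every sufficiently close flight has $\tau_0'\le\tau_0+\tau_{\min}/2$. If also $\sin\alpha_1'>s_*$, then $|\tau_0-\tau_0'|\le\tau_{\min}/2$ by symmetry, and the two flights end on the same obstacle.

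Choose $\varsigma\in(0,t_0)$ with $C_1^{2\varsigma}\lambda^{t_0-\varsigma}<1$. Then choose $s_*$ so that
\[
\vartheta:=C_1^{2\varsigma}\big(\lambda^{t_0-\varsigma}+N(C_1s_*)^{t_0-\varsigma}\big)<1 .
\]
Finally, choose $d_0$ so that both facts hold for $d<d_0$. Since $1\le C_1/s_i\le C_1^2/g_i$, we get, for $d<d_0$,
\begin{equation}\label{onestep}
\sum_ig_i^t\le\sum_ig_i^t\,(C_1/s_i)^\varsigma\le\vartheta .
\end{equation}

We now use induction on $n$. The lemma is trivial if $n=0$ or $d\ge d_0$. Otherwise $Z(A,(0,n])\le\sum_ig_i^tZ(A_i,(1,n])$. Apply the inductive hypothesis with the diameters in \eqref{child}, and sum using \eqref{onestep}.
\end{proof}

Define $\beta>0$ by $e^{-20\beta}=\max\{\sigma^\varsigma,\vartheta\}$. For $(\cO,t)=(\cO^0,\delta^0)$ the pressure vanishes, so $Z_{n_0}(t)<e^{\beta n_0}$ for some $n_0$. By upper semicontinuity and \eqref{submult}, we may shrink $\cU$ and choose an open interval $\cT\ni\delta^0$ such that
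\begin{equation}\label{apriori}
Z_n(t)\le Ce^{\beta n},\qquad\forall\,\cO\in\cU,\ \forall\,t\in\cT,\ \forall\,n\ge0 .
\end{equation}
For the rest of this section, $\cO\in\cU$ and $t\in\cT$.

\subsection{Near Tangencies. Critical and Bad Intervals. Choice of $r_0$}

A near tangency, together with the past itinerary, almost determines the present point. This restricts the future.

\begin{lemma}[Cost of a Near Tangency]\label{lem:event}
For all large enough $r$,
\[
Z(\{m_0\le\sigma^r\},[-r,r])\le Ce^{-8\beta(2r+1)} .
\]
\end{lemma}

\begin{proof}
Fix a small $\rho\le\rho_0$, and let $L=L(\rho)$ be given by Lemma~\ref{lem:code}. Consider the orbits with $m_0\le\sigma^r$ and a given itinerary on $[-r,0]$. Sort them by the labels $i_1,\dots,i_L$ and by the cause of the small margin. The possible causes are $\alpha_0\le\sigma^r$, or $\pi-\alpha_0\le\sigma^r$, or a near miss of a specified obstacle on a specified side. The number of classes is bounded. We claim that each class $A$ satisfies $\diam x_0(A)\le C\sigma^r$.

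Two orbits of $A$ are $\rho$-close at the times $-r+L\le k\le0$. So \eqref{maxp} gives
\begin{equation}\label{past}
y_{-1}\le\lambda y_0+C\lambda^r .
\end{equation}
For the first two causes, $|\alpha_0-\alpha_0'|\le\sigma^r$ gives $y_0\le y_{-1}+2\sigma^r$, and the claim follows.

Now suppose that the flight passes within $\sigma^r<\tau_{\min}/2$ of a third obstacle $O_i$. Its closest point to $O_i$ is not an endpoint. So, with a sign fixed by the class, the function
\[
g(\theta_{-1},\theta_0)=\big(p_i(\theta_0\pm\pi/2)-q_0\big)\cdot e^\perp(\theta_0)
\]
satisfies $|g|\le\sigma^r$ on $A$. As in \eqref{grad}, we have $-\nabla g=(a_0,\ \tilde\tau+a_0)$, where $\tilde\tau\ge\tau_{\min}/2$ is the distance from $q_0$ to that closest point. Thus
\[
(\tilde\tau+a_0-C\rho)\,y_0\le(a_0+C\rho)\,y_{-1}+2\sigma^r .
\]
If $\rho$ is small, this and \eqref{past} give $y_0,y_{-1}\le C\sigma^r$, which proves the claim.

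By Lemma~\ref{lem:onestep} and \eqref{apriori}, each class has weight at most $Ce^{-19\beta r}$ on $(0,r]$. Summing over the past itineraries contributes the factor $Z_{r+1}(t)\le Ce^{\beta r}$.
\end{proof}

\begin{defin}
Let $r_0$ be a large integer, fixed in the next lemma. An interval of integers $[j-r,j+r]$ is \emph{critical} for an orbit if $r\ge r_0$ and $m_j\le\sigma^r$. An interval is \emph{bad} if it is a union of critical intervals.
\end{defin}

\begin{lemma}[Bad Intervals Have Small Weight]\label{lem:bad}
Let $B_n$ be the weight on $(0,n]$ of the orbits for which $(0,n]$ is bad. If $r_0$ is large enough, then $B_n\le e^{-\beta n}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Take a minimal cover of $(0,n]$ by critical subintervals, ordered from left to right. Its members of odd rank are pairwise disjoint, and so are those of even rank. One of these two families covers $n_1\ge n/2$ points and leaves $n_2=n-n_1$ points in gaps. Note that $e^{\beta n}\le e^{4\beta n_1}e^{-2\beta n_2}$.

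Put
\[
G=\sum_{k\ge0}e^{-2\beta k}Z_k(t),\qquad V=\sum_{r\ge r_0}e^{4\beta(2r+1)}Z(\{m_0\le\sigma^r\},[-r,r]).
\]
Sum over the number $p$ of selected intervals and over the lengths of the intervals and gaps. By \eqref{submult},
\[
\sum_{n\ge1}e^{\beta n}B_n\le\sum_{p\ge1}V^pG^{p+1}.
\]
We have $G\le C$ by \eqref{apriori}, and $V\to0$ uniformly as $r_0\to\infty$ by Lemma~\ref{lem:event}. So the right side is at most $1$ for large $r_0$.
\end{proof}

\subsection{Loops. Lower Bound on $P_\eta(\delta)$}

Partition $M$ into finitely many \emph{boxes} of diameter at most $\rho_1$. The number $\rho_1$, which depends on $r_0$, is chosen in the next proof. Let $H$ be the number of boxes.

\begin{defin}
An interval $(k,k']$ is a \emph{loop} for an orbit if $x_k$ and $x_{k'}$ lie in the same box and
\begin{equation}\label{clear}
m_j\ge\sigma^{r_0+d_j},\qquad d_j:=\min\{j-k,k'-j\},\qquad\forall\,j\in[k,k'] .
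\end{equation}
For $\eta\ge0$, let $Y_n(\eta)$ be the weight on $(0,n]$ of the orbits for which $(0,n]$ is a loop and $m_j\ge2\eta$ for $0\le j\le n$.
\end{defin}

\begin{lemma}[Concatenating Loops]\label{lem:loops}
Take any two-sided sequence of loops based at the same box, possibly from different orbits. The concatenation of their itineraries is the itinerary of an orbit. Along each loop, this orbit is $C\rho_1$-close to the original one, its margins are at least half the original ones, and its value of $W$ is at least $C^{-1}$ times the original value. Consequently,
\begin{equation}\label{Ybound}
Y_n(\eta)\le Ce^{nP_\eta(t)},\qquad\forall\,n\ge1,\ \forall\,\eta\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Concatenate the flight directions of the loops, matching the lifts at the junctions. Every triple is exact except the two next to each junction, and these are within $\rho_1$ of exact triples. Lemma~\ref{lem:shadow} gives a solution whose triple at position $j$ of a loop differs from the original one by at most $C\rho_1\lambda^{d_j}=C\rho_1\sigma^{2d_j}$.

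Choose $\rho_1$ much smaller than both $\sigma^{r_0}$ and $\rho_0$. By \eqref{clear}, the margins then decrease by at most half, so the solution is an orbit. By \eqref{distortion} and \eqref{clear}, $\log f_j$ changes by at most $C\sigma^{d_j}$. The sum of these errors over a loop is bounded.

To prove \eqref{Ybound}, choose a box whose loops have weight at least $Y_n(\eta)/H$. For each of their itineraries, choose a loop which attains at least half of the supremum. All concatenations of these loops lie in $\Omega_\eta$. The loops have equal length, so distinct choices give distinct itineraries. Therefore $Z(\Omega_\eta,(0,pn])\ge(Y_n(\eta)/C)^p$. Let $p\to\infty$.
\end{proof}

\begin{proposition}[Pressure Away from Tangencies]\label{prop:main}
There exist $C,\gamma,\eta_0>0$ with the following property. If $\cO\in\cU$ and $\delta=\delta(\cO)\in\cT$, then
\begin{equation}\label{main}
P_\eta(\delta)\ge-C\eta^\gamma,\qquad\forall\,\eta\in(0,\eta_0).
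\end{equation}
Moreover, $\sum_nY_n(0)=\infty$ at $t=\delta$.
\end{proposition}

\begin{proof}
Take $t=\delta$. Then $Z_n(\delta)\ge1$ for all $n$, so $\sum_nZ_n(\delta)=\infty$. We shall bound this series in terms of loops.

\smallskip\noindent
\emph{Step 1: Good times.} Fix an orbit and a window $(0,n]$. Call $k$ \emph{good} if $r_0<k\le n-r_0$ and $k$ lies in no critical interval contained in the window.

Any two good times $k<k'$ satisfy \eqref{clear}. Indeed, let $j\in[k,k']$ and $r=\max\{r_0,d_j\}$. The interval $[j-r,j+r]$ lies in the window and contains $k$ or $k'$. So it is not critical, and $m_j>\sigma^r\ge\sigma^{r_0+d_j}$.

Cut the window just after each good time, and call the pieces \emph{bridges}. Each bridge becomes bad or empty after deleting at most $r_0$ points from each end. By Lemma~\ref{lem:bad}, the orbits having this last property on a given interval of length $l$ have weight at most $Ce^{-\beta l}$ on it.

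\smallskip\noindent
\emph{Step 2: Last exit decomposition.} Fix an integer $\ell$, and let $2\eta=\sigma^{r_0+\ell}$. Set aside the first and last bridges. Among the others, call a bridge \emph{long} if its length exceeds $\ell$. The long bridges separate the rest of the window into \emph{runs}, which may be empty. By \eqref{clear} for consecutive good times, all margins in a run are at least $2\eta$.

In a run, go from the initial good time to the last good time of the run at which the orbit is in the same box. This interval is a loop, or it is empty. If the run has not ended, cross one bridge and repeat. No box is used twice. So the run splits into at most $H$ loops separated by single bridges. By \eqref{submult}, the total weight of runs of all lengths is at most
\[
S:=C\Big(1+\sum_{n\ge1}Y_n(\eta)\Big)^H .
\]

\smallskip\noindent
\emph{Step 3: Summation.} The long bridges have total weight at most $Ce^{-\beta\ell}$. Summing over their number $p$, we get
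\begin{equation}\label{series}
\infty=\sum_nZ_n(\delta)\le C+C\sum_{p\ge0}S^{p+1}\big(Ce^{-\beta\ell}\big)^p ,
\end{equation}
where the first constant accounts for windows without good times. Hence $S\ge ce^{\beta\ell}$. For large $\ell$, this and \eqref{Ybound} give
\[
ce^{\beta\ell/H}\le\sum_{n\ge1}Y_n(\eta)\le C\sum_{n\ge1}e^{nP_\eta(\delta)} .
\]
If $P_\eta(\delta)<0$, the last sum is at most $1/|P_\eta(\delta)|$. In all cases, therefore, $P_\eta(\delta)\ge-Ce^{-\beta\ell/H}$. Since $P_\eta$ is monotone in $\eta$, we obtain \eqref{main} with $\gamma=\beta/(H|\log\sigma|)$.

Finally, repeat the argument with $\eta=0$, declaring no bridge long. Only the term $p=0$ remains in \eqref{series}, so $\sum_nY_n(0)=\infty$.
\end{proof}

\section{Dimensions of $K$ and $K^+$ (Proof of Theorem \ref{thm:dim})}\label{sec:dim}

In this section $\cO=\cO^0$ is fixed. Theorem~\ref{thm:dim} follows from Proposition~\ref{prop:upper}, Corollary~\ref{cor:lower}, and Proposition~\ref{prop:less}.

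\subsection{Upper Bounds on the Box Dimensions}

\begin{proposition}\label{prop:upper}
The upper box dimensions of $K$ and $K^+$ are at most $2\delta$ and $1+\delta$, respectively.
\end{proposition}

\begin{proof}
Fix $t>\delta$ and $n_0$ with $Z_{n_0}(t)<1$. For small $\ve>0$, define $f_k^\ve$, $W^\ve$, and $Z_n^\ve$ by replacing $(a_k,\tau_k)$ with $(a_k+\ve,\tau_k-3\ve)$. Then $f_k^\ve\ge c\ve$, and $f_k^\ve\to f_k$ uniformly as $\ve\to0$. Fix $\ve$ with $Z_{n_0}^\ve(t)<1$, so that
\begin{equation}\label{summable}
\sum_nZ_n^\ve(t)<\infty .
\end{equation}
Constants may now depend on $\ve$.

By \eqref{grad}, there is $\rho>0$ such that two segments with the same labels and with $y_k\le\rho$ for $m\le k\le n$ satisfy
\begin{equation}\label{subsol}
(D_k-\ve)y_k\le(a_k+\ve)y_{k-1}+(a_{k+1}+\ve)y_{k+1},\qquad m<k<n .
\end{equation}
Here the coefficients are those of the first segment. Thus $y$ is a subsolution of \eqref{jacobi} for the modified coefficients. By strict diagonal dominance, a subsolution cannot have a positive interior maximum. Comparing with the two solutions in Lemma~\ref{lem:jacobi}, we find
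\begin{equation}\label{twopoint}
y_k\le C\big(y_mW^\ve(m,k)+y_nW^\ve(k,n)\big).
\end{equation}

Let $r>0$ be small. Given an orbit, let $m,n\ge1$ be minimal with $W^\ve(-m,0)\le r$ and $W^\ve(0,n)\le r$. Both products are at least $cr$. By \eqref{summable}, there are at most $Cr^{-t}$ possibilities for each of the words $(i_k)_{-m<k\le0}$ and $(i_k)_{0<k\le n}$.

Specify in addition $L(\rho)$ labels on each side, which costs a bounded factor. By Lemma~\ref{lem:code} and \eqref{twopoint}, orbits with the same data satisfy $y_{-1},y_0\le Cr$. So $K$ is covered by $Cr^{-2t}$ sets of diameter $Cr$.

For $K^+$ we use half-orbits $(x_k)_{k\ge0}$, and we start the recursion from $b_0^\ve=0$ and $f_0^\ve=1$. Any limit of half-orbits under shifts tending to infinity is an orbit, and $f^\ve$ converges along such a sequence. Hence the analogue of $Z_{n_0}^\ve(t)$ for half-orbits on $(k,k+n_0]$ is bounded by a constant less than $1$ for all large $k$. So \eqref{summable} holds for half-orbits as well.

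Define $n$ as before. Sort the half-orbits by the labels on $[0,n+L(\rho)]$, by the points $x_0,\dots,x_{L(\rho)}$ up to precision $\rho$, and by $\theta_{-1}$ up to precision $r$. This gives at most $Cr^{-1-t}$ classes. Positive constants are supersolutions of \eqref{jacobi}, so within a class \eqref{subsol} yields
\[
y_0\le y_{-1}+y_nW^\ve(0,n)\le Cr .
\]
Letting $t\downarrow\delta$ completes the proof.
\end{proof}

\subsection{Lower Bounds on the Hausdorff Dimensions}

On $K_\eta$ the dynamics is smooth, so the argument for Young's dimension formula \cite{Yo} applies. We give the half that we need.

\begin{lemma}\label{lem:young}
If $\eta,t>0$ and $P_\eta(t)\ge0$, then $\dim_HK_\eta\ge2t$ and $\dim_HK^+\ge1+t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:code}, $T|_{K_\eta}$ is conjugate to a subshift, and $P_\eta(t)$ is the topological pressure of the continuous potential $t\log f_0$. A continuous potential on a subshift has an ergodic equilibrium state \cite[Chapter 9]{Wa}. We thus obtain an ergodic measure $\nu$ on $K_\eta$ whose entropy satisfies $h\ge t\chi$, where $\chi=-\int\log f_0\,d\nu>0$.

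By \eqref{grad}, tangent vectors evolve according to \eqref{jacobi}, with $U_k=(-1)^kd\theta_k$. The two solutions in Lemma~\ref{lem:jacobi} are uniformly transverse, since $f_k,\check f_k\le\lambda$. Therefore $\|DT^p\|\le C_\eta/W(0,p)$ and $\|DT^{-p}\|\le C_\eta/W(-p,0)$ on $K_\eta$.

Fix $\ve>0$. Apply these bounds in blocks of a large fixed length $p$, and use continuity of $DT^{\pm p}$ near $K_\eta$ together with the ergodic theorem. For $\nu$-almost every $x$ and all large $n$, the ball of radius $e^{-n(\chi+\ve)}$ about $x$ then stays close to the orbit of $x$ for $|k|\le n$. So it shares the labels of $x$ at these times. By the Shannon--McMillan--Breiman theorem, its measure is at most $e^{-2n(h-\ve)}$ for large $n$. The mass distribution principle gives $\dim_HK_\eta\ge2h/\chi\ge2t$.

Next, choose a small ball $B$ with $\nu(B)>0$, and let $s$ be close to the values of $\theta^-$ on $B$. Apply Lemma~\ref{lem:shadow} on $I=\{k\ge0\}$, with boundary angle $\theta_{-1}=s$. This maps $B\cap K_\eta$ into $K^+\cap\{\theta^-=s\}$. The image of $x$ has the same future itinerary as $x$, and its orbit converges to that of $x$. The forward half of the preceding argument shows that the image of $\nu|_B$ has lower local dimension at least $h/\chi$ almost everywhere.

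Thus the slices $K^+\cap\{\theta^-=s\}$ have dimension at least $t$ for all $s$ in an interval. By Marstrand's slicing inequality \cite[Chapter 7]{Fa}, a planar Borel set with this property has dimension at least $1+t$.
\end{proof}

\begin{cor}\label{cor:lower}
We have $\dim_HK\ge2\delta$ and $\dim_HK^+\ge1+\delta$.
\end{cor}

\begin{proof}
Suppose $0<t<\delta$. Then \eqref{main} and \eqref{slope} give $P_\eta(t)\ge0$ for small $\eta$, so Lemma~\ref{lem:young} applies. If $\delta=0$, it suffices to note that $K$ contains a hyperbolic orbit of period two and that $K^+$ contains its local stable manifold.
\end{proof}

\subsection{Proof that $\delta<1$}

We use the following property of finite horizon Sinai billiards. The forward images of normalised arclength on a smooth piece of unstable manifold converge weakly to the Liouville measure \cite[Chapter 7, Theorem 7.31]{CM}.

\begin{proposition}\label{prop:less}
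Every configuration satisfies $\delta<1$.
\end{proposition}

\begin{proof}
Suppose $\delta\ge1$. Since $W\le1$, Proposition~\ref{prop:main} provides a box and a family of loops $w$ based at it, with distinct itineraries, such that
\begin{equation}\label{diverge}
\sum_wW(w)=\infty .
\end{equation}
Fix one loop $u$ of the family. Let $\omega^w$ be the orbit $\cdots uuwuu\cdots$ given by Lemma~\ref{lem:loops}, with $w$ occupying $(0,|w|]$. The orbit $\omega^u$ is periodic and hyperbolic, and it has no tangencies. Put $x^*=x_0(\omega^u)$.

\smallskip\noindent
\emph{Step 1: An escaping trajectory.} Place the obstacles in a large torus. Add scatterers away from their convex hull so as to obtain a Sinai billiard with finite horizon. By the property recalled above, a subset of positive length of the local unstable manifold of $x^*$ eventually hits an added scatterer. Only countably many points of this curve have a future tangency, because the singularity curves are transverse to it.

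In the plane, a trajectory which leaves the convex hull of the obstacles never returns. We thus obtain a trajectory $\zeta$ of $\cO$ which has no tangencies, is backward asymptotic to $\omega^u$, and has a last collision.

\smallskip\noindent
\emph{Step 2: Attaching $\zeta$ to each loop.} By Lemma~\ref{lem:code}, the point of $\omega^w$ at time $|w|+p|u|$ tends to $x^*$ as $p\to\infty$, uniformly in $w$. Follow $\omega^w$ until that time, then jump to a fixed point of $\zeta$ very close to $x^*$, and follow $\zeta$. Let $n$ be the time of the last collision. Prescribe the final direction $\theta_n=s$, where $s$ ranges over a short interval $J$ about the final direction of $\zeta$.

Let $\ve>0$. Apply Lemma~\ref{lem:shadow} on $\{k<n\}$. We may choose $p$, the point of $\zeta$, and $J$ independently of $w$ so that the correction at time $k$ is at most $\ve\lambda^{\max\{|w|-k,0\}}$. The uncorrected margins are at least $c\sigma^{|w|-k}$ for $0\le k\le|w|$, and at least $c$ at all other times. Here $c$ depends on $u$ and $\zeta$, but not on $w$ or $\ve$.

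Fix $\ve$ small. We then obtain true trajectories, without tangencies, which escape after collision $n$. By \eqref{distortion}, they satisfy $W(0,n)\ge cW(w)$, with $c$ independent of $w$ and $s$.

\smallskip\noindent
\emph{Step 3: Disjoint intervals.} The sequence $(-1)^k\partial_s\theta_k$ is a bounded solution of \eqref{jacobi} for $k<n$. By the maximum principle it equals $\pm W(k,n)$. So, as $s$ ranges over $J$, the angle $\theta_0$ sweeps out an interval $J_w$ of length at least $cW(w)$. All the $J_w$ lie in one short arc.

These intervals are pairwise disjoint. Indeed, all our trajectories have the same labels and are $\rho_0$-close for $k\le0$. If two of them have the same $\theta_0$, then \eqref{maxp} shows that they have the same $x_0$. They then have the same finite future itinerary, and this determines $w$. Hence $\sum_wW(w)<\infty$, which contradicts \eqref{diverge}.
\end{proof}

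\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Let $\tau_{\max}$ be the diameter of $\cup_iO_i$. The trapped set of the flow is contained in the image of $K\times[0,\tau_{\max}]$ under the Lipschitz map $((q,v),s)\mapsto(q+sv,v)$. It contains the image of $K_\eta\times[0,\tau_{\min}/3]$, on which this map is locally bi-Lipschitz. The claim follows from Proposition~\ref{prop:upper} and from $\sup_{\eta>0}\dim_HK_\eta=2\delta$.
\end{proof}

\section{Dependence on the Obstacles (Proofs of Theorems \ref{thm:cont} and \ref{thm:approx})}\label{sec:cont}

\subsection{Continuity and H\"older Continuity}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
At a configuration with $\delta=0$, continuity follows from \eqref{usc}. Assume that $\delta(\cO^0)>0$, and let $\cU$ and $\cT$ be as in Section~\ref{sec:growth}. We may suppose $\gamma\le1$.

Take $\cO,\cO'\in\cU$ at a small distance $\ve$, with $\delta=\delta(\cO)\in\cT$. Put $\eta=\sqrt\ve$. By Lemma~\ref{lem:shadow}, each orbit in $\Omega_\eta(\cO)$ is within $C\ve$ of a solution of \eqref{F} for $\cO'$ with the same labels. The margins of this solution are at least $\eta-C\ve\ge\eta/2$, so it is an orbit of $\cO'$. By \eqref{distortion}, each $\log f_k$ changes by at most $C\ve/\eta$.

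With \eqref{main}, this shows that the pressure $P^{\cO'}$ of $\cO'$ satisfies
\[
P^{\cO'}(\delta)\ge P_\eta(\delta)-C\ve/\eta\ge-C\ve^{\gamma/2}.
\]
By \eqref{slope}, it follows that
\begin{equation}\label{holder}
\delta(\cO')\ge\delta(\cO)-C\ve^{\gamma/2}.
\end{equation}
Taking $\cO=\cO^0$ and using \eqref{usc}, we get continuity at $\cO^0$. We may therefore shrink $\cU$ so that $\delta(\cU)\subset\cT$. Then \eqref{holder} also holds with $\cO$ and $\cO'$ exchanged, which proves H\"older continuity on $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Now that $\delta(\cU)\subset\cT$, the bound \eqref{main} holds for every $\cO\in\cU$. By \eqref{slope}, we have $P_\eta(\delta-C\eta^\gamma)\ge0$ for a larger $C$ and all small $\eta$. Apply Lemma~\ref{lem:young}.
\end{proof}

\subsection{Failure of H\"older Continuity at $\delta=0$}

\begin{proposition}\label{prop:example}
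Let $\cO^\ve$ consist of the two unit discs centred at $(\pm10,0)$ and the disc of radius $2$ centred at $(0,2+\ve)$. Then $\delta(\cO^0)=0$, while $\delta(\cO^\ve)\ge c/|\log\ve|$ for all small $\ve>0$.
\end{proposition}

\begin{proof}
Suppose that a bounded trajectory of $\cO^0$ meets the vertical axis. It stays in the convex hull of the discs, and the tangent line at the top of the middle disc escapes. So the meeting point has height $z\le0$. Reversing time if necessary, we may assume that the vertical velocity $\dot z$ is nonpositive there. Every transversal collision at negative height decreases $\dot z$, so the trajectory escapes unless $z=\dot z=0$.

Thus a bounded trajectory either lies on the horizontal axis or visits only two discs. By Lemma~\ref{lem:code}, $K$ is finite, and so $\delta(\cO^0)=0$ by Theorem~\ref{thm:dim}.

On each passage, the trajectory on the horizontal axis is tangent to the middle disc, and we may record or ignore this tangency. For each sequence of such choices, Lemma~\ref{lem:shadow} gives a solution for $\cO^\ve$ within $C\ve$ of the axis. Its collisions with the middle disc have height $\ve+O(\ve^2)$.

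Consider a collision with an outer disc, at height $z$. Let $z_\pm$ be the heights of the two adjacent collisions, whose distances from it are $l_\pm+O(\ve)$ with $l_\pm\in\{9,18\}$. The reflection law gives
\[
2z=\frac{z_--z}{l_-}+\frac{z_+-z}{l_+}+O(\ve^2).
\]
Hence the supremum $\bar z$ of $|z|$ over these collisions satisfies $\bar z\le\frac19\max\{\bar z,\ve\}+O(\ve^2)$. For small $\ve$ we get $\bar z\le\ve/8$.

A flight between the outer discs therefore misses the middle disc by at least $7\ve/8$. At a collision with the middle disc, the vertical velocity drops by at least $c\ve$ and the normal points downward, so $\sin\alpha_k\ge c\ve$. All these solutions are thus orbits of $\cO^\ve$, and they satisfy $f_k\ge c\ve$. They have at least $2^{n/2-1}$ itineraries of length $n$. Consequently $P(t)\ge\frac12\log2+t\log(c\ve)$, which gives the lower bound on $\delta(\cO^\ve)$.
\end{proof}

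\end{document}
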